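\documentclass{article}

\title{Complete monoidal Morita invariants for finite group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Rep}{\mathbf{Rep}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\Vc}{\mathbf{Vec}}
\newcommand{\tU}{\widetilde{U}}

\begin{document}

\maketitle

\begin{abstract}
Two finite groups are isocategorical if their complex representations form equivalent linear monoidal categories. We prove that this happens if and only if they receive the same number of homomorphisms from the fundamental group of every compact orientable 3-manifold. We also decide, over an arbitrary field, when the braid group representations attached to the Drinfeld doubles of two finite groups are equivalent. In characteristic $p$ these representations determine the group modulo its largest normal $p'$-subgroup. On the other hand, there are non-isomorphic groups for which they are equivalent over every field.
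\end{abstract}

\section{Introduction}

For a finite group $G$, let $\Rep(G)$ be the monoidal category of its finite-dimensional complex representations. Etingof and Gelaki \cite{EG} call $G$ and $G'$ {\em isocategorical} if $\Rep(G)$ and $\Rep(G')$ are equivalent as linear monoidal categories. They describe how to construct all groups isocategorical to a given one; see also Izumi and Kosaki \cite{IK}. To tell two given groups apart one wants invariants, and Shimizu \cite{Sh} found a large supply of them. He showed that the number of elements of each order is an invariant, and so is $\#\Hom(\pi_1(M),G)$ for every closed orientable 3-manifold $M$. The recent classification in order 64 by Sato \cite{Sato} makes use of the first of these.

Closed manifolds do not give a complete set of invariants, because they only see the Drinfeld double. Our main result is that this defect disappears when $M$ is allowed to have a boundary.

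\begin{theorem}
\label{thm:main}
Two finite groups $G$ and $G'$ are isocategorical if and only if
\[ \#\Hom(\pi_1(M),G)=\#\Hom(\pi_1(M),G') \]
for every compact connected orientable 3-manifold $M$.
\end{theorem}

The ``only if'' part is essentially contained in the state sum construction of Turaev and Viro \cite{TV,BW}. We have not found the ``if'' part in the literature. It is a relative of Lov\'asz's theorem \cite{Lo} that homomorphism counts from all finite structures determine a finite structure, and of the theorem of Man\v{c}inska and Roberson \cite{MR} that homomorphism counts from planar graphs determine a graph up to quantum isomorphism. We shall also see that one manifold suffices for all groups of a given order (Corollary~\ref{cor:single}).

Shimizu obtained his invariants from the representations
\[ \rho_n^{\D(kG)}: B_n\to \mathrm{Aut}\big(\D(kG)^{\otimes n}\big) \qquad (n=2,3,\dots) \]
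of the braid groups, where $k$ is any field and $\D(kG)$ is the regular module of the Drinfeld double. Our second theorem says exactly how much they remember. A {\em duality} between $G$ and $G'$ is an explicit group-theoretical datum, which replaces an abelian normal subgroup by its character group (Definition~\ref{def:duality}).

\begin{theorem}
\label{thm:braid}
Let $k$ be a field with algebraic closure $\bar k$. For finite groups $G$ and $G'$, the following are equivalent.

{\rm (a)} $\rho_n^{\D(kG)}$ and $\rho_n^{\D(kG')}$ are equivalent for all $n\ge2$.

{\rm (b)} They are equivalent for infinitely many $n$.

{\rm (c)} There is a duality between $G$ and $G'$ over $\bar k$.

{\rm (d)} $\Mod(\D(\bar kG))$ and $\Mod(\D(\bar kG'))$ are equivalent as braided monoidal categories.

\noindent If these conditions hold and $k$ has characteristic $p>0$, then $G/O_{p'}(G)\cong G'/O_{p'}(G')$, where $O_{p'}$ denotes the largest normal subgroup of order prime to $p$.
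\end{theorem}

In characteristic zero, the equivalence of (c) and (d) is due to Davydov \cite{Da}; see also \cite{Na,NR}. The implication from (d) to (a) comes from \cite{Sh}. The new point is that (b) implies (c). In particular, a $p$-group is determined by its braid group representations in characteristic $p$, whereas it need not be determined by its modular group algebra \cite{GMR}. For general groups, even all fields together are not enough (Theorem~\ref{thm:allfields}).

Both theorems are proved by estimating ranks. We write an intertwiner as a sum of a few matrices attached to subgroups of $G\times G'$ and central extensions of them. Unless a summand comes from a duality, its rank is an exponentially small fraction of its size. The genus and the number of strands that we need are not made explicit, and Hopf algebras other than group algebras are not treated.

Section~\ref{sec:prelim} introduces dualities and recalls a theorem of Livingston, Dunfield and Thurston. In Section~\ref{sec:inv} we show that the counts in Theorem~\ref{thm:main} are invariants and express some of them as traces. Section~\ref{sec:complete} finishes the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:braid} proves Theorem~\ref{thm:braid}. Examples are given in Section~\ref{sec:examples}. Appendix~\ref{sec:CP} contains the version of the Conway--Parker theorem used in Section~\ref{sec:braid}.

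All manifolds are connected and all functors are linear. We write $[x,y]=xyx^{-1}y^{-1}$ and $x^y=y^{-1}xy$. The category of finite-dimensional $G$-graded vector spaces is denoted by $\Vc_G$. Our reference for tensor categories is \cite{EGNO}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Dualities}

Let $k$ be algebraically closed, $U$ a finite group and $\psi\in H^2(U,k^\times)$. The class $\psi$ defines a central extension $\tU$ of $U$ by $k^\times$ and a twisted group algebra $k_\psi U\supset\tU$. We write $\tilde u$ for a lift of $u\in U$. If $u$ and $v$ commute, we put $b(u,v)=[\tilde u,\tilde v]\in k^\times$.

For a subgroup $U\le G\times G'$ we always use the notation
\[ N=U\cap(G\times1),\qquad N'=U\cap(1\times G'). \]
These normal subgroups of $U$ commute with each other, and $b:N\times N'\to k^\times$ is bimultiplicative and invariant under conjugation by $U$.

\begin{definition}
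\label{def:duality}
A {\em duality} between $G$ and $G'$ over $k$ is a pair $(U,\psi)$, where $U\le G\times G'$ projects onto both factors, $\psi\in H^2(U,k^\times)$, and the pairing $b:N\times N'\to k^\times$ is non-degenerate on both sides.
\end{definition}

For a duality, $N$ and $N'$ are abelian groups of the same order, and this order is invertible in $k$. Moreover,
\begin{equation}
\label{eq:quotients}
U/N'\cong G,\qquad U/N\cong G',\qquad G/N\cong G'/N'.
\end{equation}
In particular $|G|=|G'|$.

The next proposition is known in characteristic zero \cite{Da}, \cite[Proposition~5.2]{NR}. We check that the usual argument works in general.

\begin{proposition}
\label{prop:center}
If there is a duality between $G$ and $G'$ over $k$, then $\Mod(\D(kG))$ and $\Mod(\D(kG'))$ are equivalent as braided monoidal categories.
\end{proposition}

\begin{proof}
Let $\mathcal M$ be the category of right $k_\psi U$-modules in $\Vc_{G\times G'}$. It is semisimple, with simple objects indexed by $(G\times G')/U$. The group $G$ permutes them transitively, and the stabilizer of the base object is $N$. Hence $\mathcal M$ is an indecomposable exact $\Vc_G$-module category. Its module endofunctors form a finite tensor category $\mathcal C$ of Frobenius--Perron dimension $|G|$ \cite[Section~7.16]{EGNO}.

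The action of $G'$ gives a monoidal functor $\Vc_{G'}\to\mathcal C$. Suppose that $\nu\in G'$ is sent to the unit object. Then $\nu$ fixes the base object, so $\nu\in N'$. A module autoequivalence fixing the base object is determined up to isomorphism by a character of $N$, and for $\nu$ this character is $b(-,\nu)^{\pm1}$. Thus $\nu=1$. We obtain $|G'|=|G|$ non-isomorphic invertible objects of $\mathcal C$, so $\Vc_{G'}\to\mathcal C$ is an equivalence.

Morita equivalent finite tensor categories have braided equivalent centers \cite[Section~8.5]{EGNO}. The order of the tensor product is immaterial here, since inversion identifies $\Vc_G$ with its reverse. The center of $\Vc_G$ is the category of finite-dimensional $\D(kG)$-modules, and the equivalence extends to all modules by taking direct limits.
\end{proof}

\begin{lemma}
\label{lem:isocat}
Let $(U,\psi)$ be a duality over $\C$. Suppose that $\C_\psi N$ and $\C_\psi N'$ are matrix algebras, and that the simple $\C_\psi N$-module $W$ extends to a $\C_\psi U$-module. Then $G$ and $G'$ are isocategorical.
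\end{lemma}

\begin{proof}
Since $(\dim W)^2=|N|=|N'|$, the module $W$ is also simple over $\C_\psi N'$. Regard representations of $G$ and $G'$ as representations of $U$ by \eqref{eq:quotients}. Every $\C_\psi U$-module $Y$ satisfies
\[ \Hom_{\C_\psi N'}(W,Y)\otimes W\;\cong\; Y\;\cong\; W\otimes\Hom_{\C_\psi N}(W,Y). \]
Therefore $V\mapsto V\otimes W$ and $V'\mapsto W\otimes V'$ are equivalences from $\Rep(G)$ and $\Rep(G')$ to the category of finite-dimensional $\C_\psi U$-modules. This gives an equivalence $\Phi:\Rep(G)\to\Rep(G')$ with natural isomorphisms $W\otimes\Phi(V)\to V\otimes W$. The composite
\[ W\otimes\Phi(V_1)\otimes\Phi(V_2)\to V_1\otimes W\otimes\Phi(V_2)\to V_1\otimes V_2\otimes W \]
defines a natural isomorphism $\Phi(V_1)\otimes\Phi(V_2)\to\Phi(V_1\otimes V_2)$. It is associative, because for three factors both bracketings correspond to the same composite of three such maps.
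\end{proof}

\subsection{Surface groups}

Let $\Sigma_g$ be a closed oriented surface of genus $g$ with a base point, and let $\Gamma_g$ be its pointed mapping class group. We use standard generators $a_1,b_1,\dots,a_g,b_g$ of $\pi_1(\Sigma_g)$ to view
\[ R_g(G)=\Hom(\pi_1(\Sigma_g),G) \]
as a subset of $G^{2g}$. The group $\Gamma_g$ acts on it by $\varphi\cdot\rho=\rho\circ\varphi_*^{-1}$.

\begin{theorem}[{Livingston \cite{Li}, Dunfield and Thurston \cite[Theorems~6.20 and 6.23]{DT}; see also \cite{Sa}}]
\label{thm:DT}
Let $U$ be a finite group. For all large $g$, the map $\tau\mapsto\tau_*[\Sigma_g]$ is a bijection from the set of $\Gamma_g$-orbits of surjections $\pi_1(\Sigma_g)\to U$ onto $H_2(U,\Z)$.
\end{theorem}

For $\psi\in H^2(U,\C^\times)$ and $\tau=(u_1,v_1,\dots,u_g,v_g)\in R_g(U)$, put
\[ \psi(\tau)=[\tilde u_1,\tilde v_1]\cdots[\tilde u_g,\tilde v_g]\in\C^\times. \]
This is the value of $\psi$ on $\tau_*[\Sigma_g]$ under $H^2(U,\C^\times)\cong\Hom(H_2(U,\Z),\C^\times)$.

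We identify $R_g(G)\times R_g(G')$ with $R_g(G\times G')$. For $U\le G\times G'$ and $\psi\in H^2(U,\C^\times)$, define
\[
K^g_{U,\psi}(\rho,\rho')=
\begin{cases}
\psi((\rho,\rho')) & \text{if } (\rho,\rho')\in R_g(U),\\
0&\text{otherwise.}
\end{cases}
\]

\begin{lemma}
\label{lem:basis}
Let $g_0$ be such that Theorem~\ref{thm:DT} holds for all $g\ge g_0$ and all $U\le G\times G'$. For $g\ge g_0$, the functions $K^g_{U,\psi}$ form a basis of the space of $\Gamma_g$-invariant functions on $R_g(G)\times R_g(G')$.
\end{lemma}

\begin{proof}
The function $K^g_{U,\psi}$ is supported on homomorphisms with image in $U$. For fixed $U$, the restrictions of these functions to the homomorphisms with image exactly $U$ form a basis of the invariant functions there, by Theorem~\ref{thm:DT} and the character theory of $H_2(U,\Z)$. The claim follows by triangularity with respect to inclusion of subgroups.
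\end{proof}

\section{Invariants associated with 3-manifolds}
\label{sec:inv}

We begin with the ``only if'' part of Theorem~\ref{thm:main}. The argument is the familiar passage from a gauge theory to a state sum.

\begin{proposition}
\label{prop:invariance}
Let $M$ be a compact orientable 3-manifold. Then $\#\Hom(\pi_1(M),G)$ depends only on $M$ and the monoidal category $\Rep(G)$.
\end{proposition}

\begin{proof}
Removing a ball, we may assume that $\partial M\neq\emptyset$. Then $M$ is obtained from a handlebody, say of genus $g$, by attaching 2-handles along $s$ disjoint curves. This gives a presentation $\pi_1(M)=\langle x_1,\dots,x_g\mid r_1,\dots,r_s\rangle$. The indicator function of $1\in G$ is $|G|^{-1}\sum_V\dim(V)\chi_V$, where $V$ runs over the simple representations. Hence
\[
\#\Hom(\pi_1(M),G)=|G|^{g-s}\sum_{V_1,\dots,V_s}\ \prod_j\dim(V_j)\cdot
\frac1{|G|^g}\sum_{x\in G^g}\prod_j\chi_{V_j}(r_j(x)).
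\]

Cut the handlebody along $g$ meridian discs, and color the $j$-th curve by $V_j$. We obtain disjoint colored arcs and circles on a sphere with $2g$ marked discs $D_i^\pm$. Let $X_i$ be the ordered tensor product of the colors of the strands crossing the $i$-th meridian, dualized according to their directions. Averaging over $x_i$ inserts the projection of $X_i$ onto its invariants. This projection is $\sum_e e\circ e^\vee$, where $e$ and $e^\vee$ run over dual bases of $\Hom_G(\mathbf 1,X_i)$ and $\Hom_G(X_i,\mathbf 1)$. The handlebody is orientable, so the strands appear in opposite cyclic orders around $D_i^+$ and $D_i^-$. We may therefore place $e$ in one disc and $e^\vee$ in the other.

Thus the average over $x$ is a sum of values of closed planar diagrams, which involve only the spherical structure of $\Rep(G)$. This is the unique spherical structure with positive dimensions \cite[Proposition~8.23]{ENO}, so every monoidal equivalence preserves it. It preserves $\dim(V)$ and $|G|=\sum_V\dim(V)^2$ as well.
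\end{proof}

Next we define the operators whose traces will be used. Fix $0<h<g$. Write $\rho\in R_g(G)$ as $(\alpha,\beta)$, with $\alpha\in G^{2h}$ and $\beta\in G^{2(g-h)}$. Let $F\subset\Sigma_g$ be a subsurface of genus $g-h$ with one boundary component, containing the base point, such that $\pi_1(F)$ is generated by the $a_i,b_i$ with $i>h$. Then $\beta$ is the restriction of $\rho$ to $\pi_1(F)$.

On $\C[R_g(G)]$ we have the permutation operators $\varphi\in\Gamma_g$ and the operator $E_G$ with matrix
\[
E_G\big((\alpha_1,\beta_1),(\alpha_2,\beta_2)\big)=\delta_{\beta_1,\beta_2}.
\]
All of them commute with conjugation by $G$. Hence they act on the subspace $V_g(G)$ of conjugation invariant vectors.

\begin{lemma}
\label{lem:trace}
For every word $w$ in the symbol $E$ and the elements of $\Gamma_g$, there is a compact orientable 3-manifold $M_w$ such that
\[ \Tr\big(w\mid V_g(G)\big)=|G|^{-1}\,\#\Hom(\pi_1(M_w),G) \]
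for all finite groups $G$.
\end{lemma}

\begin{proof}
The left side is the average over $t\in G$ of the trace on $\C[R_g(G)]$ of $w$ composed with conjugation by $t$. If $w=\varphi\in\Gamma_g$, take the mapping torus of $\varphi$.

Otherwise, after a cyclic permutation, $w=E\varphi_1\cdots E\varphi_r$. Take $r$ cyclically ordered copies of $\Sigma_g\times[0,1]$. Glue $F\times\{1\}$ in the $i$-th copy to $\varphi_i^{-1}(F)\times\{0\}$ in the next one by $\varphi_i^{-1}$. The result $M_w$ is a compact orientable 3-manifold. By van Kampen's theorem, a homomorphism $\pi_1(M_w)\to G$ consists of $t\in G$ and $\rho_1,\dots,\rho_r\in R_g(G)$ such that $\rho_i$ and $\varphi_i\cdot\rho_{i+1}$ agree on $\pi_1(F)$ for all $i$. Here $\rho_{r+1}$ is the conjugate of $\rho_1$ by $t$. Multiplying out the matrices, we see that the sum of the traces over $t$ counts exactly these data.
\end{proof}

\section{Completeness}
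\label{sec:complete}

In this section $k=\C$ and $|G|=|G'|$. We regard $K^g_{U,\psi}$ as a matrix with columns indexed by $R_g(G)$ and rows indexed by $R_g(G')$.

\subsection{Ranks}

\begin{lemma}
\label{lem:rank}
If $(U,\psi)$ is not a duality, then $K^g_{U,\psi}$ has rank at most $(|G|/2)^{2g}$.
\end{lemma}

\begin{proof}
If $U$ projects into a proper subgroup of $G$, at most $(|G|/2)^{2g}$ columns are non-zero. The same applies to $G'$ and the rows. So let both projections be onto. By symmetry we may assume that
\[ L=\{l\in N\mid b(l,N')=1\} \]
is non-trivial. It is normal in $U$, and hence in $G$. Its preimage $\widetilde L$ in $\tU$ is centralized by the preimage of $N'$. Therefore the conjugation action of $\tU$ on $\widetilde L$ factors through $U/N'=G$.

Let $\rho_1,\rho_2\in R_g(G)$ be congruent modulo $L$. Then $(\rho_1,\rho')$ lies in $R_g(U)$ if and only if $(\rho_2,\rho')$ does. In that case write $(\rho_1,\rho')=(u_i,v_i)_i$ and $(\rho_2,\rho')=(u_il_i,v_im_i)_i$, where $l_i,m_i\in L$ do not depend on $\rho'$. Moving the lifts $\tilde l_i$ and $\tilde m_i$ to the right gives
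\[ \prod_i[\tilde u_i\tilde l_i,\tilde v_i\tilde m_i]=\Big(\prod_i[\tilde u_i,\tilde v_i]\Big)\,z, \]
where $z$ is a product of conjugates of the $\tilde l_i^{\pm1}$ and $\tilde m_i^{\pm1}$ by words in the $\tilde u_j$ and $\tilde v_j$. These conjugates depend only on $\rho_1$ and $\rho_2$. So $z$ is a scalar independent of $\rho'$, and the columns $\rho_1$ and $\rho_2$ are proportional. The rank is thus at most $|G/L|^{2g}$.
\end{proof}

\subsection{Row and column sums}

\begin{lemma}
\label{lem:constant}
Let $(U,\psi)$ be a duality and let $h\ge\max(g_0,1)$. Suppose that the functions
\[ f(\alpha')=\sum_{\alpha\in R_h(G)}K^h_{U,\psi}(\alpha,\alpha'),\qquad
f'(\alpha)=\sum_{\alpha'\in R_h(G')}K^h_{U,\psi}(\alpha,\alpha') \]
are constant. Then $G$ and $G'$ are isocategorical.
\end{lemma}

\begin{proof}
We verify the hypotheses of Lemma~\ref{lem:isocat}. The form $b$ is an alternating bicharacter on the abelian group $N\times N'$. Let $N_0$ be the radical of its restriction to $N$. For $\nu\in N'$, the lifts of $(\nu,1,\dots,1)\in R_h(G')$ to $R_h(U)$ are the tuples $(n_1\nu,m_1,n_2,m_2,\dots,n_h,m_h)$ with $n_i,m_i\in N$. Summing over them, we find
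\[ f(\nu,1,\dots,1)=\big(|N||N_0|\big)^{h-1}\,|N|\sum_{m\in N_0}b(\nu,m). \]
This is non-zero for $\nu=1$. If $N_0\ne1$, it vanishes for some $\nu$, because $N'$ is dual to $N$. Hence $N_0=1$, and $A=\C_\psi N$ is a matrix algebra $\End(W)$ of degree $d=|N|^{1/2}$. In the same way, the constancy of $f'$ shows that $\C_\psi N'$ is a matrix algebra.

All automorphisms of $A$ are inner. So for each $x\in G'=U/N$, a lift of $x$ to $\tU$ can be written as $a\,c_x$, where $a\in A^\times$ and $c_x$ centralizes $A$. The element $c_x$ is unique up to a scalar. The $c_x$ span a twisted group algebra $\C_\omega G'$, and
\[ \C_\psi U=A\otimes\C_\omega G'. \]
Up to scalars, the lifts of $x$ are the elements $a\tilde n\,c_x$ with $n\in N$.

For $y\in A$ we have the orthogonality relations
\[ \sum_{n\in N}\tilde n y\tilde n^{-1}=d\,\Tr_W(y),\qquad \sum_{m\in N}\Tr_W(y\tilde m)\,\tilde m^{-1}=d\,y. \]
They imply that, for any $a_1,a_2\in A^\times$,
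\[ \sum_{n,m\in N}[a_1\tilde n,a_2\tilde m]=d\sum_{m\in N}\Tr_W(a_2\tilde m)\,\tilde m^{-1}a_2^{-1}=d^2=|N|. \]

Now let $\alpha'\in R_h(G')$, and sum $\prod_i[\tilde u_i,\tilde v_i]\in\C_\psi U$ over all $(u_i,v_i)_i\in U^{2h}$ lying above $\alpha'$. By the last formula the sum is the scalar $|N|^h\omega(\alpha')$. On the other hand, the terms in the line spanned by $1$ are those with $(u_i,v_i)_i\in R_h(U)$, and they add up to $f(\alpha')$. Hence
\[ f(\alpha')=|N|^h\,\omega(\alpha'). \]
As $f$ is constant, $\omega(\alpha')=1$ for every $\alpha'\in R_h(G')$. Since $h\ge g_0$, every class in $H_2(G',\Z)$ is represented by some $\alpha'$. So $\omega$ is trivial, $\C_\psi U\cong A\otimes\C G'$, and $W$ extends to $\C_\psi U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In view of Proposition~\ref{prop:invariance}, only the ``if'' part remains. Taking a solid torus for $M$ gives $|G|=|G'|$. Fix $h\ge\max(g_0,1)$, and let $g\ge 2h$ be large.

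By Lemma~\ref{lem:trace}, every word in $E$ and $\Gamma_g$ has the same trace on $V_g(G)$ and $V_g(G')$. On each space these operators generate an algebra closed under taking adjoints, so both modules are semisimple. They have the same character and are therefore isomorphic. Extend an isomorphism $V_g(G)\to V_g(G')$ by zero on the orthogonal complement. We obtain a $\Gamma_g$-linear map $T:\C[R_g(G)]\to\C[R_g(G')]$ such that
\[ TE_G=E_{G'}T. \]
The Frobenius--Mednykh formula $|R_g(G)|=|G|^{2g-1}\sum_V\dim(V)^{2-2g}$ shows that
\[ \mathrm{rank}(T)=\dim V_g(G)\ge|G|^{2g-2}. \]

By Lemma~\ref{lem:basis} we can write $T=\sum c_{U,\psi}K^g_{U,\psi}$. The number of pairs $(U,\psi)$ does not depend on $g$. Hence, if $g$ is large enough, Lemma~\ref{lem:rank} forces $c_{U,\psi}\neq0$ for some duality $(U,\psi)$.

Evaluate $TE_G=E_{G'}T$ in column $(\alpha,\beta)$ and row $(\alpha',\beta')$, where $(\alpha,\alpha')\in R_h(G\times G')$ and $(\beta,\beta')\in R_{g-h}(G\times G')$. On such arguments $K^g_{U,\psi}$ equals $K^h_{U,\psi}(\alpha,\alpha')\,K^{g-h}_{U,\psi}(\beta,\beta')$. With the notation of Lemma~\ref{lem:constant}, we get
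\[ \sum_{U,\psi}c_{U,\psi}\,\big(f_{U,\psi}(\alpha')-f'_{U,\psi}(\alpha)\big)\,K^{g-h}_{U,\psi}(\beta,\beta')=0. \]
The functions $K^{g-h}_{U,\psi}$ are linearly independent, since $g-h\ge g_0$. So for our duality $f_{U,\psi}(\alpha')=f'_{U,\psi}(\alpha)$ for all $\alpha$ and $\alpha'$. Both functions are then constant, and Lemma~\ref{lem:constant} applies.
\end{proof}

\section{Braid group representations}
\label{sec:braid}

In this section $k$ is algebraically closed of characteristic $p\ge0$ and $|G|=|G'|$, except in the final proof.

\subsection{Reduction to central extensions}

Put $X=G\times G$. Define a degree map $X\to G$ and a free right action of $G$ by
\[ |(g,x)|=g,\qquad (g,x)\cdot t=(t^{-1}gt,\,xt). \]
In the notation of \cite[Section~4.1]{Sh}, label the basis element $e_{g^{-1}}\bowtie x^{-1}$ of $\D(kG)$ by $(g,x)$. Then $\rho_n^{\D(kG)}$ is the permutation representation on $X^n$ in which the $i$-th generator acts on the $i$-th and $(i+1)$-th entries by
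\begin{equation}
\label{eq:move}
(\xi,\eta)\longmapsto(\eta,\ \xi\cdot|\eta|).
\end{equation}

Define $X'$ from $G'$ in the same way, and put $Y=X\times X'$. This set has a degree map to $G\times G'$ and an action of $G\times G'$, and $B_n$ acts on $Y^n$ by \eqref{eq:move}. An intertwiner from $\rho_n^{\D(kG)}$ to $\rho_n^{\D(kG')}$ is a $B_n$-invariant function on $Y^n=X^n\times X'^n$. By the rank of a function on $Y^n$ we mean its rank as a matrix with columns $X^n$ and rows $X'^n$. We say that a quantity is {\em small} if it is at most $P(n)\,(|X|/2)^n$ for a polynomial $P$ depending only on $G$, $G'$ and $p$.

\begin{theorem}
\label{thm:gap}
If there is no duality between $G$ and $G'$ over $k$, then every intertwiner from $\rho_n^{\D(kG)}$ to $\rho_n^{\D(kG')}$ has small rank.
\end{theorem}

Call $S\subset Y$ {\em closed} if it is stable under the group $U_S$ generated by the degrees of its elements. The $U_S$-orbits in $S$ are its {\em components}. A tuple {\em generates} the smallest closed set containing its entries. This set depends only on the $B_n$-orbit of the tuple, and so does the number of entries in each component.

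For closed $S$, let $\tU_S$ be the group with generators $[y]$ ($y\in S$) and relations $[y][y']=[y'][y\cdot|y'|]$. The degree map extends to a surjection $\pi:\tU_S\to U_S$, and
\begin{equation}
\label{eq:conj}
[y]^u=[y\cdot\pi(u)]\qquad(u\in\tU_S).
\end{equation}
Hence $Z=\ker\pi$ is central of finite index. By Schur's theorem, the commutator subgroup $C$ of $\tU_S$ is finite. The {\em product} $[y_1]\cdots[y_n]$ of a tuple is $B_n$-invariant. It takes at most $|C|(n+1)^{|S|}$ values on $S^n$, since its class modulo $C$ depends only on how often each element occurs.

The following lemma is proved in Appendix~\ref{sec:CP}.

\begin{lemma}
\label{lem:CP}
For each closed $S$ there is an integer $\kappa$ with the following property. If two tuples in $S^n$ generate $S$, have at least $\kappa$ entries in every component, and have the same product, then they lie in the same $B_n$-orbit.
\end{lemma}

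For $s\in\tU_S$, let $I_{S,s}$ be the indicator function of the set of tuples in $S^n$ with product $s$.

\begin{lemma}
\label{lem:reduction}
If the functions $I_{S,s}$ have small rank, then so do all $B_n$-invariant functions on $Y^n$.
\end{lemma}

\begin{proof}
We prove the claim for invariant functions $f$ supported on $S^n$, by induction on the size of the closed set $S$. Call a tuple good if it generates $S$ and has at least $\kappa$ entries in every component. By Lemma~\ref{lem:CP}, we can subtract from $f$ a linear combination of polynomially many $I_{S,s}$ so that the remainder vanishes on good tuples. The remainder is a sum of a bounded number of invariant functions of two kinds.

Those of the first kind are supported on $S_1^n$ for a proper closed subset $S_1$. They have small rank by induction.

Those of the second kind are supported on tuples with exactly $j<\kappa$ entries in a fixed component $c$. Split such a function into $\binom nj$ pieces according to the positions of these entries. For each piece, choose a braid which moves these positions to the end. It permutes rows and columns, so it preserves the rank. It turns the piece into the restriction of the function to $(S\setminus c)^{n-j}\times c^j$. Split this again according to the last $j$ entries. Each resulting piece is the tensor product of a matrix unit with a $B_{n-j}$-invariant function supported on $(S\setminus c)^{n-j}$. Since $S\setminus c$ is closed, its rank is small by induction.
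\end{proof}

\subsection{The rank estimate}

The argument below follows Lemma~\ref{lem:rank}, but characters cannot separate the $p$-part of $Z$. For that part we use the fact that polynomial functions of bounded degree span a small space, an idea familiar from the polynomial method \cite{CLP}.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
By Lemma~\ref{lem:reduction}, it suffices to treat $I_{S,s}$. Put $U=U_S$. If $U$ does not project onto $G$, at most $(|X|/2)^n$ columns are non-zero, and similarly for $G'$. So we assume that both projections are onto.

Write the finite abelian group $Z_0=Z\cap C$ as $Z_p\times Z_{p'}$, where $Z_p$ is its Sylow $p$-subgroup ($Z_p=1$ if $p=0$). For $\chi\in\Hom(Z_0,k^\times)$, let $f_\chi:\tU_S\to k$ be equal to $\chi$ on $Z_{p'}$ and to zero elsewhere. The indicator function of $1$ is $|Z_{p'}|^{-1}\sum_\chi f_\chi$. It is therefore enough to bound the rank of the function
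\[ F_\chi(y)=f_\chi\big(s^{-1}[y_1]\cdots[y_n]\big)\qquad(y\in S^n), \]
extended by zero to $Y^n$.

For $l\in N$ and $\nu\in N'$, put $\langle l,\nu\rangle=\tilde l^{-1}\tilde l^{\tilde\nu}\in Z_0$, where the lifts are now taken in $\tU_S$. This pairing is bimultiplicative and $U$-invariant. Extend $\chi$ to $Z$. Pushing out $\tU_S$ along $\chi$ gives a class $\psi\in H^2(U,k^\times)$ with $b(l,\nu)=\chi(\langle l,\nu\rangle)$. By hypothesis $(U,\psi)$ is not a duality. By symmetry, we may assume that there is a minimal normal subgroup $L\ne1$ of $U$ with
\[ L\subset N,\qquad \chi(\langle L,N'\rangle)=1. \]

The group $L^n$ acts freely on the set $X^n$ of columns. We claim that the columns in one orbit $\xi\cdot L^n$ form a submatrix whose rank is bounded by a polynomial in $n$. There are $(|X|/|L|)^n\le(|X|/2)^n$ orbits, so the claim proves the theorem.

Since $S$ is stable under $L$, the row $\xi'$ of this submatrix is zero unless $y=(\xi,\xi')$ lies in $S^n$. For such a row put $t_i=[y_i]\cdots[y_n]$ and $t_{n+1}=1$. By \eqref{eq:conj}, for $l=(l_1,\dots,l_n)\in L^n$ we have
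\[ [y_1\cdot l_1]\cdots[y_n\cdot l_n]=t_1\,Q_y(l),\qquad
Q_y(l)=\prod_{i=1}^n(\tilde l_i^{-1})^{t_i}\,(\tilde l_i)^{t_{i+1}}\in C. \]
Fix one such row, and denote the corresponding data by $y^0$ and $t_i^0$. The elements $\pi(t_i)$ and $\pi(t_i^0)$ have the same component in $G$. So $t_i=t_i^0\tilde\nu_i$ with $\nu_i\in N'$. It follows that $Q_y(l)=Q_{y^0}(l)\lambda_y(l)$, where
\[ \lambda_y(l)=\prod_{i=1}^n\big\langle l_i^{\pi(t_i^0)},\nu_i\big\rangle^{-1}\big\langle l_i^{\pi(t_{i+1}^0)},\nu_{i+1}\big\rangle . \]
The map $\lambda_y:L^n\to Z_0$ is a homomorphism, and $\chi\circ\lambda_y=1$. Hence its $Z_{p'}$-component does not affect $f_\chi$. Let $\mu_y:L^n\to Z_p$ be its other component, and put $a=s^{-1}t_1$. The row is then the function
\begin{equation}
\label{eq:row}
l\longmapsto\sum_{w\in Z_p}f_\chi\big(a\,Q_{y^0}(l)\,w\big)\,\delta_{\mu_y(l),\,w}.
\end{equation}
It is zero unless $a\in C$. Thus the first factor in \eqref{eq:row} is one of at most $|C||Z_p|$ functions of $l$ that do not depend on the row.

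The group $L$ is a direct power of a simple group. If it is not an elementary abelian $p$-group, then $\mu_y$ is trivial, and the second factor is constant. Otherwise $\mu_y$ is an $\F_p$-linear map from $L^n$ to the $p$-torsion subgroup of $Z_p$, which has some dimension $r$. The second factor is then either zero or a product of $r$ functions $1-\ell^{p-1}$, with $\ell$ affine. So it is a polynomial of degree at most $r(p-1)$ in the $n\dim_{\F_p}L$ coordinates of $l$. In both cases the rows lie in a space whose dimension is bounded by a polynomial in $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:braid}]
Clearly (a) implies (b). If (b) holds, then $|G|=|G'|$, and over $\bar k$ there are intertwiners of rank $|X|^n$ for arbitrarily large $n$. Theorem~\ref{thm:gap} gives (c). Proposition~\ref{prop:center} shows that (c) implies (d).

By \cite[Lemma~2.11]{Sh}, finite-dimensional quasitriangular Hopf algebras with braided equivalent module categories have equivalent braid group representations on the tensor powers of their regular modules. So (d) gives (a) over $\bar k$, and then over $k$ by the Noether--Deuring theorem.

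Finally, in characteristic $p>0$ the groups $N$ and $N'$ of a duality have order prime to $p$. The last assertion thus follows from $G/N\cong G'/N'$.
\end{proof}

\begin{remark}
\label{rem:closed}
Over $\C$, the representations $\rho_n^{\D(\C G)}$ are determined by their traces. By \cite[Section~5]{Sh}, these traces are, up to powers of $|G|$, the numbers $\#\Hom(\pi_1(M),G)$ for closed orientable $M$, and every such $M$ occurs. Hence closed manifolds detect precisely the existence of a duality over $\C$.
\end{remark}

\section{Examples}
\label{sec:examples}

\subsection{Groups that no field separates}

The following construction plays different primes against each other, as in Dade's example \cite{Dade} of two groups with the same group algebra over every field.

\begin{theorem}
\label{thm:allfields}
For every $r\ge1$ there are $2^{r-1}$ finite groups, no two of them isocategorical, whose representations $\rho_n^{\D(kG)}$ are equivalent for all $n$ and all fields $k$. For $r=2$ they can be taken of order $260$.
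\end{theorem}

\begin{proof}
Choose distinct primes $q_1,\dots,q_r\equiv1\pmod 4$ and elements $\iota_i\in\F_{q_i}$ with $\iota_i^2=-1$. For $\epsilon\in\{\pm1\}^r$ put
\[ G_\epsilon=(\F_{q_1}\times\cdots\times\F_{q_r})\rtimes\Z/4\Z, \]
where the generator acts on $\F_{q_i}$ by $\iota_i^{\epsilon_i}$. Each $\F_{q_i}$ is a characteristic subgroup, and $\Z/4\Z$ has only the automorphisms $\pm1$. Hence $G_\epsilon\cong G_{\epsilon'}$ if and only if $\epsilon'=\pm\epsilon$. These groups have no non-trivial normal 2-subgroup, so by \cite[Corollary~1.4]{EG} they are isocategorical only when they are isomorphic.

Fix $k$, $\epsilon$ and $\epsilon'$. Replacing $\epsilon'$ by $-\epsilon'$ if necessary, we may assume that $\epsilon_i=\epsilon_i'$ whenever $q_i$ is the characteristic of $k$. Let $A$ be the product of the $\F_{q_i}$ with $\epsilon_i\ne\epsilon'_i$, and let $\widehat A=\Hom(A,\bar k^\times)$. Then $G_\epsilon=A\rtimes H$ and $G_{\epsilon'}\cong\widehat A\rtimes H$ for a suitable $H$. The group $U=(A\times\widehat A)\rtimes H$ embeds in $G_\epsilon\times G_{\epsilon'}$ with $N=A$ and $N'=\widehat A$. The 2-cocycle
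\[ \psi\big((a_1,\lambda_1,h_1),(a_2,\lambda_2,h_2)\big)=\lambda_1(h_1a_2) \]
makes it a duality, so Theorem~\ref{thm:braid} applies. The primes $5$ and $13$ give order $260$.
\end{proof}

By Remark~\ref{rem:closed}, no closed 3-manifold distinguishes these groups. Thus the boundary cannot be dispensed with in Theorem~\ref{thm:main}.

\subsection{One manifold for each order}

\begin{corollary}
\label{cor:single}
For every $m\ge1$ there is a compact orientable 3-manifold $M_m$ such that two groups $G$ and $G'$ of order $m$ are isocategorical if and only if $\#\Hom(\pi_1(M_m),G)=\#\Hom(\pi_1(M_m),G')$.
\end{corollary}

\begin{proof}
There are finitely many groups of order $m$. By Theorem~\ref{thm:main}, there are manifolds $W_1,\dots,W_r$ such that the vector
\[ v(G)=\big(\log\#\Hom(\pi_1(W_i),G)\big)_{i=1}^r \]
determines the isocategorical class of $G$. Choose a vector $(e_1,\dots,e_r)$ of positive integers that is orthogonal to none of the non-zero differences $v(G)-v(G')$. Let $M_m$ be the connected sum containing $e_i$ copies of $W_i$ for each $i$. The number of homomorphisms is multiplicative under connected sum, so $M_m$ has the required property.
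\end{proof}

\appendix

\section{Stable braid orbits}
\label{sec:CP}

We prove Lemma~\ref{lem:CP}. For conjugacy classes in a finite group it is the theorem of Conway and Parker \cite[Appendix]{FV}, in the form given by Ellenberg, Venkatesh and Westerland \cite{Wo}. Their argument carries over as follows.

\begin{proof}[Proof of Lemma~\ref{lem:CP}]
Concatenation makes $\mathcal H=\bigsqcup_nS^n/B_n$ a monoid, with the same presentation as $\tU_S$. Put $e=|U_S|$ and $z_y=[y]^e\in\mathcal H$. Moving one entry past $e$ copies of $y$, in the two possible directions, shows that
\[ z_y\ \text{is central},\qquad [y']\,z_y=[y']\,z_{y\cdot|y'|}. \]
Put $z=\prod_{y\in S}z_y$. Inverting $z$ makes every generator invertible, so $\mathcal H[z^{-1}]=\tU_S$. Therefore two elements of $\mathcal H$ have the same product if and only if they become equal after multiplication by a power of $z$.

Let $\mathbf n=(n_c)$ be a vector indexed by the components of $S$. Let $\mathcal H_{\mathbf n}$ be the finite set of orbits of tuples that generate $S$ and have $n_c$ entries in each component $c$. The degrees of the entries of such a tuple generate $U_S$. Hence, for $w\in\mathcal H_{\mathbf n}$, the element $wz_y$ depends only on the component $c$ of $y$. We obtain maps
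\[ m_c:\mathcal H_{\mathbf n}\to\mathcal H_{\mathbf n+e\mathbf 1_c}. \]

The map $m_c$ is surjective if $n_c\ge e|S|$. Indeed, in a tuple representing an element of the target, some $y\in c$ occurs at least $e+1$ times. By \eqref{eq:move}, we can bring $e+1$ copies of $y$ to the front without changing them. Deleting $e$ of them leaves a tuple that still generates $S$.

Among the vectors with all coordinates at least $e|S|$ in a given residue class modulo $e$, choose one for which $|\mathcal H_{\mathbf n}|$ is minimal. For every vector in that class which dominates the chosen one, all the maps $m_c$ are bijective. Let $\kappa$ exceed the coordinates of the finitely many chosen vectors. If all $n_c\ge\kappa$, multiplication by any power of $z$ is a composite of such bijections, so it is injective on $\mathcal H_{\mathbf n}$.

Finally, the product of a tuple determines $\mathbf n$, because counting entries in a component defines a homomorphism $\tU_S\to\Z$. The lemma follows.
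\end{proof}

\begin{thebibliography}{99}

\bibitem{EG}
P.~Etingof, S.~Gelaki, Isocategorical groups, Internat. Math. Res. Notices (2001), no.~2, 59--76.

\bibitem{IK}
M.~Izumi, H.~Kosaki, On a subfactor analogue of the second cohomology, Rev. Math. Phys. 14 (2002) 733--757.

\bibitem{Sh}
K.~Shimizu, Monoidal Morita invariants for finite group algebras, J. Algebra 323 (2010) 397--418; arXiv:0905.1185.

\bibitem{Sato}
S.~Sato, Complete isocategorical classification of groups of order 64 via GAP, arXiv:2604.17462.

\bibitem{TV}
V.~G. Turaev, O.~Ya. Viro, State sum invariants of 3-manifolds and quantum $6j$-symbols, Topology 31 (1992) 865--902.

\bibitem{BW}
J.~W. Barrett, B.~W. Westbury, Invariants of piecewise-linear 3-manifolds, Trans. Amer. Math. Soc. 348 (1996) 3997--4022.

\bibitem{Lo}
L.~Lov\'asz, Operations with structures, Acta Math. Acad. Sci. Hungar. 18 (1967) 321--328.

\bibitem{MR}
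L.~Man\v{c}inska, D.~E. Roberson, Quantum isomorphism is equivalent to equality of homomorphism counts from planar graphs, in: Proc. 61st IEEE Symposium on Foundations of Computer Science, 2020, pp. 661--672.

\bibitem{Da}
A.~Davydov, Modular invariants for group-theoretical modular data. I, J. Algebra 323 (2010) 1321--1348.

\bibitem{Na}
D.~Naidu, Categorical Morita equivalence for group-theoretical categories, Comm. Algebra 35 (2007) 3544--3565.

\bibitem{NR}
D.~Nikshych, B.~Riepel, Categorical Lagrangian Grassmannians and Brauer--Picard groups of pointed fusion categories, J. Algebra 411 (2014) 191--214.

\bibitem{GMR}
D.~Garc\'ia-Lucas, L.~Margolis, \'A.~del R\'io, Non-isomorphic 2-groups with isomorphic modular group algebras, J. Reine Angew. Math. 783 (2022) 269--274.

\bibitem{EGNO}
P.~Etingof, S.~Gelaki, D.~Nikshych, V.~Ostrik, Tensor categories, Mathematical Surveys and Monographs, Vol.~205, Amer. Math. Soc., Providence, RI, 2015.

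\bibitem{Li}
C.~Livingston, Stabilizing surface symmetries, Michigan Math. J. 32 (1985) 249--255.

\bibitem{DT}
N.~M. Dunfield, W.~P. Thurston, Finite covers of random 3-manifolds, Invent. Math. 166 (2006) 457--521.

\bibitem{Sa}
E.~Samperton, Schur-type invariants of branched $G$-covers of surfaces, arXiv:1709.03182.

\bibitem{ENO}
P.~Etingof, D.~Nikshych, V.~Ostrik, On fusion categories, Ann. of Math. 162 (2005) 581--642.

\bibitem{CLP}
E.~Croot, V.~F. Lev, P.~P. Pach, Progression-free sets in $\Z_4^n$ are exponentially small, Ann. of Math. 185 (2017) 331--337.

\bibitem{Dade}
E.~C. Dade, Deux groupes finis distincts ayant la m\^eme alg\`ebre de groupe sur tout corps, Math. Z. 119 (1971) 345--348.

\bibitem{FV}
M.~D. Fried, H.~V\"olklein, The inverse Galois problem and rational points on moduli spaces, Math. Ann. 290 (1991) 771--800.

\bibitem{Wo}
M.~M. Wood, An algebraic lifting invariant of Ellenberg, Venkatesh, and Westerland, Res. Math. Sci. 8 (2021), Paper No.~21.

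\end{thebibliography}

\end{document}
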